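\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\Aut{\mathrm{Aut}}
\def\Sym{\mathrm{Sym}}
\def\Hom{\mathrm{Hom}}
\def\Diff{\mathrm{Diff}}
\def\res{\mathrm{res}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}

\title{Renormalization Hopf algebras for gauge theories:\\ a short route from Feynman graphs to the master equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of van Suijlekom's structure theorem for the renormalization Hopf algebra of a gauge theory. One orbit count, in which no number of insertions is ever evaluated, gives the coproduct on the Green's functions. The resulting identity is multiplicative. It therefore holds for all products of real powers, and it is then the coassociativity of the coaction on the Batalin--Vilkovisky algebra of couplings and fields.

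The Hopf ideal of the master equation is generated by the off-diagonal blocks of the matrices of this coaction. The Slavnov--Taylor ideal is a special case and needs no coproduct computation of its own.
\end{abstract}

\section{Introduction}

Perturbative renormalization is organized by the Connes--Kreimer Hopf algebra of Feynman graphs \cite{CK1}, whose characters act on the coupling constant of $\phi^3$-theory by formal diffeomorphisms \cite{CK2}. A gauge theory with a simple gauge group has several interaction vertices but only one independent coupling. The Slavnov--Taylor identities, which tie these vertices together, must therefore be compatible with the coproduct, as was stressed by Kreimer \cite{Kre}.

The structure theorem of van Suijlekom \cite{S09} explains this compatibility. It has four parts; the numbers in parentheses refer to the version of \cite{S09} dated February 2009.
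\begin{enumerate}
\item The coproduct on the Green's functions is given by a Fa\`a di Bruno formula, so that they generate a Hopf subalgebra $H_R$ (Proposition 12, Corollary 14).
\item $H_R$ coacts on the Batalin--Vilkovisky (BV) algebra of couplings and fields. Its characters form a subgroup of a semidirect product of power series with formal diffeomorphisms (Theorem 27, Proposition 29).
\item The classical master equation determines a Hopf ideal in $H_R$, and the coaction descends to the quotients (Proposition 32, Theorem 33).
\item For a simple theory this ideal is generated by the Slavnov--Taylor identities, and one is left with diffeomorphisms of a single coupling (Theorems 15--17 and 35).
\end{enumerate}
We prove all four parts, starting from the definition of the coproduct.

The original argument rests on a calculus of symmetry factors and insertion places \cite{S07}, followed by a resummation \cite{S08}. A further power series computation, omitted in \cite{S09}, handles real powers, and the Slavnov--Taylor ideal is treated by a separate calculation. Borinsky \cite{Bor14,Bor18} simplified the first step by a bijection between embeddings and insertions. His proof uses the number of insertions of a product of graphs and the order of its automorphism group. The symmetry factors can also be absorbed in an equivalence of groupoids, as was done for trees and operads in \cite{GKT,KW}; see \cite[Corollary 10.10]{Kock} for graphs. Prinz \cite[Section 4]{Pri} extended the coproduct identities to a wider class of theories, passing from Green's functions to charges and then to their rational powers by successive computations. We know of no simplification of the theorem as a whole.

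After fixing conventions in Section \ref{sect:prel}, we prove the first part in Section \ref{sect:green}. We fix the quotient graph only, and record the inserted graphs place by place, with their legs numbered. The sum over insertions is then a product of Green's functions from the outset, so that no factorials, binomial coefficients or resummations occur. This count is an elementary form of the idea behind \cite[Lemma 1]{Bor14} and \cite{GKT,KW}, to which it is indebted. Next we observe that both sides of the coproduct formula are multiplicative in the Green's function, which disposes of all products and powers at once. In Section \ref{sect:coaction} that single formula gives the coaction. The standard description of a stabilizer by block triangular matrices (cf.\ \cite[Section 12.4]{Wat}) then gives all the Hopf ideals. Section \ref{sect:ym} specializes to Yang--Mills theory.

No result of the papers on Green's functions just cited is used in the proofs. Besides the Hopf algebra of \cite{CK1}, we quote two textbook facts, due to Krull and Cartier. Two statements of \cite{S09} need an amendment: one concerns the generators attached to mass terms (Remark \ref{rem:mass}), the other an injectivity claim (Remark \ref{rem:six}).

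\section{Preliminaries on graphs and power series}
\label{sect:prel}

\subsection{The Hopf algebra of Feynman graphs}

A theory is specified by a finite set $\Phi$ of fields $\phi_i$ and their sources $K_i$, and a finite set $R=R_V\sqcup R_E$ of vertex and edge types. Each $r\in R$ comes with a list of $N(r)\geq2$ fields, in which $\phi$ occurs $N_\phi(r)$ times. The list of an edge type consists of two fields $\phi,\bar\phi$, possibly equal. No field belongs to two edge types, and sources belong to none. Vertex types of valence two are called {\it mass vertices}.

A {\it graph} is a finite set of half-edges, each carrying a field, together with a partition into vertices and a set of disjoint pairs called edges. Each vertex and each edge has a type that matches its fields. Unpaired half-edges are {\it legs}. A graph is {\it 1PI} if it is connected, has an edge, and each edge lies on a cycle. An {\it $r$-graph} $\Gamma$ is a 1PI graph together with a type $r=\res(\Gamma)\in R$ and a numbering of its legs by the list of $r$. Isomorphisms are bijections of half-edges preserving all these data, and $\Sym(\Gamma)=|\Aut(\Gamma)|$. Sums over $r$-graphs run over isomorphism classes.

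A {\it subgraph} $\gamma$ of $\Gamma$ is a possibly empty set of vertex-disjoint components. A component is a proper subset of the edges that spans a 1PI graph, together with a type in $R$ matching the legs of that graph. The quotient $\Gamma/\gamma$ is formed by shrinking each component to a vertex of its type or, if that is an edge type, by removing it and joining the two loose ends. A component with two legs shares no leg with $\Gamma$, since otherwise it would be attached by a bridge or be all of $\Gamma$. Since $\Gamma$ is connected and has legs, the components of edge type thus lie in chains along the edges of $\Gamma/\gamma$. The quotient is again an $r$-graph.

\begin{defn}[Connes--Kreimer \cite{CK1}]
The Hopf algebra $H$ is the free commutative $\C$-algebra on the $r$-graphs, $r\in R$, taken up to isomorphism and renumbering of the legs. The counit vanishes on the generators, and
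$$
\Delta(\Gamma)=\Gamma\otimes1+\sum_{\gamma}\gamma\otimes\Gamma/\gamma ,
$$
where a subgraph $\gamma$ stands for the product of its components.
\end{defn}

Let $m_v(\Gamma)$ and $m_e(\Gamma)$ count the vertices and edges of each type, and put $d_v(\Gamma)=m_v(\Gamma)-\delta_{v,\res(\Gamma)}$. Extended additively to products, $d$ satisfies $d(\gamma)+d(\Gamma/\gamma)=d(\Gamma)$. It thus grades $H$ by $\Z^{R_V}$, and we write $p_n$ for the projection onto degree $n$. An $r$-graph with $E$ edges has $\sum_vN(v)m_v=2E+N(r)$ half-edges and $L=E-\sum_vm_v+1$ loops. Hence
\begin{equation}
\label{eq:loops}
\sum_v(N(v)-2)\,d_v=2L,\qquad \sum_vN(v)\,d_v\in\{2E,\,2E+2\}.
\end{equation}
We call $|n|=\sum_vN(v)n_v$ the {\it weight} of $n$. Graded by weight, $H$ is connected with finite-dimensional pieces. Infinite sums are taken in the completion $\widehat H$ for this grading. There, a series $U$ with constant term $1$ has real powers $U^\alpha=\exp(\alpha\log U)$.

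\subsection{Formal diffeomorphisms}

Let $P=\C[[\lambda_v:v\in R_V]]$, and give $\lambda^n=\prod_v\lambda_v^{n_v}$ the weight $|n|$. We denote by $\Diff$ the group of substitutions $f$ of $P$ with $f(\lambda_v)=\lambda_v+(\text{higher weight})$. Write $f(\lambda_v)=\sum_nt^v_n(f)\,\lambda_v\lambda^n$, where $t^v_0=1$ and where, as in \cite[Corollary 14]{S09}, $n_v=-1$ is allowed. The $t^v_n$ with $n\neq0$ freely generate the Fa\`a di Bruno Hopf algebra. Put $T_v=\sum_nt^v_n$, with $t^v_n$ in degree $n$. The composition law $ff'(\lambda_v)=\sum_nt^v_n(f')f(\lambda_v\lambda^n)$ then reads
\begin{equation}
\label{eq:fdb}
\Delta(T_v)=\sum_nT_v\,T^n\otimes t^v_n .
\end{equation}

\section{The coproduct on Green's functions}
\label{sect:green}

For $v\in R_V$ and $e\in R_E$ the Green's functions are
$$
G^v=1+\sum_{\res(\Gamma)=v}\frac{\Gamma}{\Sym(\Gamma)},\qquad
G^e=1-\sum_{\res(\Gamma)=e}\frac{\Gamma}{\Sym(\Gamma)} .
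$$
To each field we attach a factor $C^\phi=\prod_e(G^e)^{\kappa_{\phi,e}}$, with real exponents chosen so that, as monomials in the $G^e$,
\begin{equation}
\label{eq:C}
C^\phi C^{\bar\phi}=G^e\quad\text{for }e=(\phi,\bar\phi),\qquad C^{\phi_i}C^{K_i}=1 .
\end{equation}
Such exponents exist: one may take $\sqrt{G^e}$ for both fields of $e$. Any choice will do, including the normalization of \cite{S09}, where this form of the $C^\phi$ is used tacitly. Finally, put
$$
C^r=\prod_\phi(C^\phi)^{N_\phi(r)},\qquad Y_v=G^v/C^v,\qquad Y^n=\prod_vY_v^{n_v}.
$$
Note that $C^e=G^e$. All of the combinatorics is in the following lemma.

\begin{lma}
\label{lma:count}
For each $r$-graph $\Lambda$,
$$
\Sym(\Lambda)\sum_{\res(\Gamma)=r}\frac1{\Sym(\Gamma)}\sum_{\gamma:\ \Gamma/\gamma\cong\Lambda}\gamma
\;=\;\prod_v(G^v)^{m_v(\Lambda)}\prod_e(G^e)^{-m_e(\Lambda)} .
$$
\end{lma}

\begin{proof}
Consider triples $\tau=(\Gamma,\gamma,\theta)$, where $\theta:\Gamma/\gamma\to\Lambda$ is an isomorphism. An isomorphism of triples is an isomorphism of the graphs $\Gamma$ that respects $\gamma$ and $\theta$. We compute the sum of $\gamma/|\Aut(\tau)|$ over the classes of triples in two ways.

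The classes with a given $\Gamma$ are the orbits of $\Aut(\Gamma)$ on the pairs $(\gamma,\theta)$, and the orbit of $\tau$ has $\Sym(\Gamma)/|\Aut(\tau)|$ elements. Each $\gamma$ with $\Gamma/\gamma\cong\Lambda$ admits $\Sym(\Lambda)$ maps $\theta$. This gives the left-hand side.

Now number the half-edges of each vertex and each edge of $\Lambda$ by the list of its type, once and for all. Through $\theta$, a triple specifies
\begin{itemize}
\item at each vertex of type $v$, either nothing or the $v$-graph that was shrunk to it;
\item along each edge of type $e$, the finite, possibly empty, sequence of $e$-graphs removed from it.
\end{itemize}
The numbering in $\Lambda$ orders these sequences and numbers the legs of all these graphs; along an edge, second legs face the first half-edge. Conversely, any such family glues into $\Lambda$ in a unique way. The result is 1PI, because each of its edges lies on a cycle of an inserted graph or on a lift of a cycle of $\Lambda$. An isomorphism of triples induces the identity on $\Lambda$, so it is just a family of isomorphisms between corresponding inserted graphs. The sum therefore factorizes over the vertices and edges of $\Lambda$. A vertex contributes $G^v$, and an edge contributes $\sum_{j\geq0}(1-G^e)^j=(G^e)^{-1}$.
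\end{proof}

\begin{ex}
In $\phi^4$-theory let $\Lambda$ be the one-loop tadpole $t$, and let $b$ be the one-loop vertex graph. The right-hand side is $G^v/G^e=1+\frac32b+\frac12t+\cdots$. On the left, $\Sym(t)=2$, and the two self-energy graphs with two loops give $2\left(\frac16\cdot3b+\frac14(b+t)\right)=\frac32b+\frac12t$.
\end{ex}

\begin{thm}
\label{thm:cop}
If $U$ is a product of real powers of Green's functions, such as $Y_v^\alpha$ or $(C^\phi)^\alpha$, then
\begin{equation}
\label{eq:cop}
\Delta(U)=\sum_nU\,Y^n\otimes p_n(U).
\end{equation}
\end{thm}

\begin{proof}
Every half-edge of an $r$-graph $\Lambda$ is a leg or belongs to an edge, so $\prod_v(C^v)^{m_v}=C^r\prod_e(G^e)^{m_e}$. The product in Lemma \ref{lma:count} is therefore $C^rY^{m(\Lambda)}=G^rY^{d(\Lambda)}$. Sorting the terms of $\Delta(G^r)$ by their quotient graph gives
$$
\Delta(G^r)=G^r\otimes1\pm\sum_{\res(\Lambda)=r}G^rY^{d(\Lambda)}\otimes\frac{\Lambda}{\Sym(\Lambda)},
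$$
with the sign that occurs in $G^r$. This is \eqref{eq:cop} for $U=G^r$.

Since $H$ is graded, $\Theta(h)=\sum_nY^n\otimes p_n(h)$ is a continuous algebra map, as is $\Delta$. Equation \eqref{eq:cop} says that $\Delta(U)=(U\otimes1)\,\Theta(U)$. Both sides respect products and real powers of $U$, so the general case follows.
\end{proof}

\begin{corl}
\label{corl:sub}
The $p_n(Y_v)$ and $p_n(G^e)$ generate a Hopf subalgebra $H_R$ of $H$. The $p_n(Y_v)$ alone generate a smaller Hopf subalgebra, onto which $t^v_n\mapsto p_n(Y_v)$ maps the Fa\`a di Bruno Hopf algebra.
\end{corl}

\begin{proof}
The components of a product of real powers are polynomials in the components of the factors. By \eqref{eq:cop}, both algebras are thus graded subbialgebras, and the recursion for the antipode preserves them. For the last claim, compare \eqref{eq:cop} for $U=Y_v$ with \eqref{eq:fdb}.
\end{proof}

\section{Coaction on couplings and fields}
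\label{sect:coaction}

\subsection{The comodule BV-algebra}

Let $\F$ be the algebra of polynomial functionals of the fields generated by the local ones, that is, by integrals of polynomials in the fields and their derivatives with smooth coefficients. Functionals independent of the fields are scalars. We have $\F=\bigoplus_k\F_k$, where $k\in\N^\Phi$ counts how often each field occurs. The anti-bracket and the BV-operator are
$$
(F,F')=\sum_i\int\left(\frac{\delta_RF}{\delta\phi_i}\frac{\delta_LF'}{\delta K_i}-\frac{\delta_RF}{\delta K_i}\frac{\delta_LF'}{\delta\phi_i}\right),\qquad
\widetilde\Delta F=\sum_i\int\frac{\delta_R}{\delta K_i}\frac{\delta_L}{\delta\phi_i}F .
$$
In both, the $i$-th term removes one $\phi_i$ and one $K_i$. Nothing else about $\widetilde\Delta$ will be used, so its regularization is immaterial. We extend both operations $P$-linearly to $A_R=P\otimes\F$. Tensor products with $H_R$ are completed in the couplings, so that the coaction below takes values in $H_R[[\lambda]]\otimes\F$.

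For a monomial $a=\lambda^mF$ with $F\in\F_k$, put $W_a=Y^m\prod_\phi(C^\phi)^{k_\phi}$.

\begin{thm}
\label{thm:coaction}
The formula
$$
\rho(a)=\sum_na\,\lambda^n\otimes p_n(W_a)
$$
makes $A_R$ a comodule BV-algebra over $H_R$. Thus $\lambda_v\mapsto\sum_n\lambda_v\lambda^n\otimes p_n(Y_v)$, and a field $\phi$, or any of its derivatives, is multiplied by $\sum_n\lambda^n\otimes p_n(C^\phi)$.
\end{thm}

\begin{proof}
The components of $C^\phi$ have degrees $n\geq0$, and those of $Y_v$ have $n_u\geq-\delta_{u,v}$. So no negative power of a coupling occurs in $\rho(a)$. Also, $\rho$ does not lower the weight, and hence extends to power series. It is multiplicative because $W_{ab}=W_aW_b$. It respects the bracket and $\widetilde\Delta$ because removing one $\phi_i$ and one $K_i$ does not change $W$, by \eqref{eq:C}. It is counital because $W_a$ has constant term $1$. Finally $W_{a\lambda^n}=W_aY^n$, so Theorem \ref{thm:cop} for $U=W_a$ gives
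$$
(\rho\otimes1)\rho(a)=\sum_{n,n'}a\,\lambda^{n+n'}\otimes p_{n'}(W_aY^n)\otimes p_n(W_a)=(1\otimes\Delta)\rho(a).\qedhere
$$
\end{proof}

For the term of the action that belongs to $r\in R$, including its coupling if $r$ is a vertex, we have $W_a=G^r$. Coacting on the action therefore produces the Green's functions.

Let $P_1^\times$ be the group of series in $P$ with constant term $1$. An element $(z,f)$ of $(P_1^\times)^{R_E}\rtimes\Diff$ acts on $A_R$ by $\lambda_v\mapsto f(\lambda_v)$ and $\phi\mapsto\phi\prod_ez_e^{\kappa_{\phi,e}}$. This action is faithful, since the kinetic term of $e$ is multiplied by $z_e$.

\begin{corl}
\label{corl:group}
The map $\chi\mapsto f_\chi=(1\otimes\chi)\rho$ embeds the character group $G_R$ of $H_R$ in $(P_1^\times)^{R_E}\rtimes\Diff$.
\end{corl}

\begin{proof}
The map $f_\chi$ is of the above form, with $z_e=\sum_n\chi(p_n(G^e))\lambda^n$ and $t^v_n(f)=\chi(p_n(Y_v))$. These data determine $\chi$, and coassociativity gives $f_{\chi*\psi}=f_\chi f_\psi$.
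\end{proof}

\subsection{The master equation}

Let the action $S\in A_R$ be polynomial in the couplings. The master equation $(S,S)=0$ is imposed by dividing by the BV-ideal $I$ that $(S,S)$ generates. This is the smallest ideal containing $(S,S)$ that is stable under $\widetilde\Delta$ and under brackets with $A_R$. For completeness we include the next result, proved by the test function argument of \cite{S09}.

\begin{prop}
\label{prop:master}
The ideal $I$ is generated by polynomials in the couplings.
\end{prop}

\begin{proof}
Write $(S,S)=\sum_jc_jF_j$ with $c_j\in\C[\lambda]$ and with linearly independent homogeneous $F_j\in\F$. The $c_j$ generate a BV-ideal containing $(S,S)$, so it suffices to show that they lie in $I$.

The bracket with a smeared field or source is a directional derivative, and it preserves $I$. Let $p$ be the top degree of the $F_j$. A product $D$ of $p$ such derivatives sends each $F_j$ to a number, which is zero if $\deg F_j<p$. Thus $\sum_{\deg F_j=p}D(F_j)\,c_j\in I$. No non-zero functional of degree $p$ is killed by all $D$, so the vectors $(D(F_j))_{\deg F_j=p}$ span the whole coordinate space. Hence $c_j\in I$ whenever $\deg F_j=p$. Subtract these terms and descend on $p$.
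\end{proof}

We now treat every ideal of this kind. Let $P_{\geq s}$ be the ideal of series of weight at least $s$, and recall two standard facts.
\begin{itemize}
\item (Krull, \cite[Corollary 10.20]{AM}.) An ideal in a Noetherian local ring is closed in the topology of the maximal ideal. Thus $I_0=\bigcap_s(I_0+P_{\geq s})$ for each ideal $I_0$ of $P$.
\item (Cartier, \cite[Section 11.4]{Wat}.) A commutative Hopf algebra over a field of characteristic zero has no non-zero nilpotent elements.
\end{itemize}
The second is needed only for the last item below.

\begin{thm}
\label{thm:ideal}
Let $I=I_0A_R$ for an ideal $I_0$ of $P$, and let $G_R^I=\{\chi\in G_R:f_\chi(I)\subset I\}$. There is a Hopf ideal $J$ of $H_R$ with the following properties.
\begin{enumerate}
\item $\rho$ descends to a coaction of $H_R/J$ on the BV-algebra $A_R/I$.
\item $G_R^I=\Hom_\C(H_R/J,\C)$. In particular, $G_R^I$ is a closed subgroup of $G_R$ acting on $A_R/I$.
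\item $J=\{h\in H_R:\chi(h)=0\text{ for all }\chi\in G_R^I\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Each $P/P_{\geq s}$ is a finite-dimensional comodule. Choose a basis $b_j$ whose first members span the image of $I_0$, and write $\rho(b_j)=\sum_ib_i\otimes h_{ij}$. Let $J$ be generated by the entries of the lower left blocks of these matrices, for all $s$. By the comodule axioms, $\Delta(h_{ij})=\sum_kh_{ik}\otimes h_{kj}$, the counit sends $(h_{ij})$ to the identity matrix, and the antipode sends it to its inverse. Over a commutative ring, the invertible block upper triangular matrices form a group. Hence $J$ is a Hopf ideal.

Block triangularity says that, modulo $J$, the map $\rho$ descends to each $P/(I_0+P_{\geq s})$. So it descends to their inverse limit $P/I_0$, and to $A_R/I=(P/I_0)\otimes\F$. This proves {\it 1}. By Krull's theorem, for any linear form $\xi$ on $H_R$,
\begin{equation}
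\label{eq:test}
\xi\text{ kills all the lower left blocks}\iff(1\otimes\xi)\rho(I_0)\subset I_0 .
\end{equation}
For a character $\xi$ this is {\it 2}.

For {\it 3}, let $h\neq0$ in $Q=H_R/J$. By Cartier's theorem $Q[h^{-1}]\neq0$. Its quotient by a maximal ideal is a field of at most countable dimension over $\C$, and so equals $\C$. This gives a character of $Q$ that does not vanish on $h$.
\end{proof}

The same matrices describe characters with values in any commutative algebra $B$, such as Laurent series. Such a character kills $J$ exactly when its action preserves the image of $I_0\otimes B$ in each $(P/P_{\geq s})\otimes B$.

\subsection{Simple theories and the Slavnov--Taylor identities}

Suppose that some vertex type has valence greater than two. Define $\pi:P\to\C[[g]]$ by
$$
\pi(\lambda_v)=g^{N(v)-2}\quad\text{if }N(v)>2,\qquad\pi(\lambda_w)=0\quad\text{if }N(w)=2,
$$
and put $I'=(\ker\pi)A_R$. The theory is {\it simple} if the master equation and the mass couplings together generate $I'$. If there is a trivalent vertex, as is assumed in \cite{S09}, then $g$ is its coupling and $P/\ker\pi=\C[[g]]$. In that case $\ker\pi$ is generated by the mass couplings $\lambda_w$ and the binomials $\lambda_{v'}^{N(v)-2}-\lambda_v^{N(v')-2}$ with $N(v),N(v')>2$. We do not need a trivalent vertex below.

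Write $q_l(U)$ for the $l$-loop part of $U$ after all terms containing a mass vertex have been discarded. This is a finite sum. For a mass vertex $w$, the leading $1$ of $G^w$ represents $w$ itself, and is discarded in forming $q_l(Y_w)$. Put $U(g)=\sum_lg^{2l}q_l(U)$. By \eqref{eq:loops}, the algebra map $\sigma=(\pi\otimes1)\rho$ is given by
\begin{equation}
\label{eq:sigma}
\sigma(\lambda_v)=g^{N(v)-2}\,Y_v(g)\quad(v\in R_V),\qquad\sigma(\phi)=\phi\,C^\phi(g).
\end{equation}
In particular, the coefficients of these series lie in $H_R$.

\begin{thm}
\label{thm:ST}
Let $J'$ be the ideal of $H_R$ generated, for all $l\geq0$, by
$$
q_l\big(Y_{v'}^{N(v)-2}-Y_v^{N(v')-2}\big)\quad(N(v),N(v')>2)\qquad\text{and}\qquad q_l(Y_w)\quad(N(w)=2).
$$
Then $J'$ is the Hopf ideal that Theorem \ref{thm:ideal} attaches to $I'$, and so $G_R^{I'}=\Hom_\C(H_R/J',\C)$. Put $X=Y_u^{1/(N(u)-2)}$ for a vertex $u$ with $N(u)>2$. Modulo $J'$ the series $X(g)$ does not depend on $u$, the coaction on $A_R/I'$ is given by
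$$
g\mapsto\sum_lg^{2l+1}\otimes q_l(X),\qquad\phi\mapsto\sum_lg^{2l}\phi\otimes q_l(C^\phi),
$$
and
\begin{equation}
\label{eq:X}
\Delta\big(gX(g)\big)=\sum_l\big(gX(g)\big)^{2l+1}\otimes q_l(X).
\end{equation}
\end{thm}

\begin{proof}
By \eqref{eq:test}, the Hopf ideal $J$ of $I'$ is generated by the coefficients of the series $\sigma(a)$ with $a\in\ker\pi$. Taking for $a$ the binomials and the mass couplings, we find $J'\subset J$ from \eqref{eq:sigma}.

Conversely, work modulo $J'$. Then $Y_w(g)=0$ for mass vertices $w$. For the other vertices $Y_v(g)=X(g)^{N(v)-2}$, since roots with constant term $1$ are unique. So \eqref{eq:sigma} says that on $P$ the map $\sigma$ is $\pi$ followed by the substitution $g\mapsto gX(g)$. It therefore kills $\ker\pi$, whence $J\subset J'$.

This also gives the formulas for the coaction. Its coassociativity on $g^{N(u)-2}$ is the $(N(u)-2)$-th power of \eqref{eq:X}, and we take the root.
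\end{proof}

\begin{rem}
\label{rem:mass}
Without mass vertices, $J'$ is literally the ideal of \cite[Theorem 15]{S09}. For a mass vertex $w$, that theorem lists the whole series $Y_w$ as a generator, with the intention of passing to the massless theory. But $Y_w$ is invertible, so this cannot be taken literally. Equation \eqref{eq:sigma} shows which of its components must vanish for the masses to stay zero. These are the generators above, and with them the description of $G_R^{I'}$ in \cite[Theorem 35]{S09} holds.
\end{rem}

\begin{corl}
\label{corl:odd}
The group $G_R^{I'}$ acts on $A_R/I'$ through the semidirect product of $(\C[[g]]^\times)^{R_E}$ with the odd formal diffeomorphisms of $\C$ tangent to the identity. The $q_l(X)$ generate a Hopf subalgebra of $H_R/J'$, which is a quotient of the Hopf algebra of these diffeomorphisms. The two are isomorphic if, for each $l\geq1$ and each $v$ with $N(v)>2$, there is an $l$-loop $v$-graph without mass vertices.
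\end{corl}

\begin{proof}
Equation \eqref{eq:X} is the composition law for odd series, so only the last claim needs an argument. Let $x(g)$ be any even series with constant term $1$. A character of $H$ may be prescribed freely on graphs. Let $\chi$ vanish on the graphs with two legs, and use the hypothesis to arrange that $\chi(G^v(g))=x(g)^{N(v)-2}$ whenever $N(v)>2$. Then $\chi$ kills $J'$ and $\chi(X(g))=x(g)$. So the $q_l(X)$ with $l\geq1$ take arbitrary values, and are algebraically independent.
\end{proof}

\begin{rem}
\label{rem:six}
The isomorphism is stated without a hypothesis in \cite[Theorem 17]{S09}, but one is needed. If the only vertex is $\phi^6$, then \eqref{eq:loops} forces every loop number to be even, and $q_1(X)=0$.
\end{rem}

\section{Example: Yang--Mills theory}
\label{sect:ym}

Pure Yang--Mills theory has a gluon edge $A$, a ghost edge $\omega$, and five vertex types: $A^3$, $A^4$, $\bar\omega A\omega$, $A\omega K_A$ and $\omega^2K_\omega$. For a simple gauge group, the master equation sets $\lambda_{A^4}=g^2$ and the other four couplings equal to $g$, as is computed in \cite[Section 5]{S09}. The theory is thus simple, and Theorem \ref{thm:ST} shows that the relations
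$$
Y_{A^4}=Y_{A^3}^2,\qquad Y_{A^3}=Y_{\bar\omega A\omega}=Y_{A\omega K_A}=Y_{\omega^2K_\omega}
$$
generate a Hopf ideal. The first two are the Slavnov--Taylor identities
$$
G^{A^4}G^A=(G^{A^3})^2,\qquad G^{A^3}G^\omega=G^{\bar\omega A\omega}G^A .
$$
Each of the five vertices has a one-loop graph containing a gluon edge. Inserting gluon self-energies in that edge produces a graph at every loop order. By Corollary \ref{corl:odd}, every odd formal diffeomorphism of $g$ tangent to the identity comes from a character that satisfies the Slavnov--Taylor identities.

\section{Outlook}

Power counting played no role above, and Theorem \ref{thm:ideal} accepts any ideal of relations among the couplings. It therefore applies as it stands to theories with non-zero masses or with several independent couplings. The coaction considered here only rescales the fields. It would be interesting to know whether an equally short argument exists when fields and sources are allowed to mix under general canonical transformations.

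\end{document}
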